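\documentclass[letterpaper,11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[DIV=12]{typearea}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[A short proof of a quenched central limit theorem]
{A Short Proof of the Quenched Central Limit Theorem\\ in a Corner Growth Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromoll, Meckes and Petrov showed that in almost every independent environment
on the square lattice, the energy of a uniformly chosen up-right path is
asymptotically Gaussian, provided the weights have bounded moments of some
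order $p>12$. We give a short elementary proof, which needs only $p>2$. It
consists of one sixth moment computation and one estimate on binomial
probabilities.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Corner growth, last passage percolation and directed polymers are all built
from one family of random variables. Attach independent weights to the squares
of a lattice, and add them up along each up-right path between two fixed
squares. The resulting energies are strongly dependent, because paths share
squares. The models just named are governed by unusually large energies.
Gromoll, Meckes and Petrov \cite{GMP} studied the typical ones, and proved that
their empirical distribution is asymptotically Gaussian in almost every
environment.

Their proof truncates the weights, applies Talagrand's concentration inequality
to convex test functions, and controls the mean by Esseen's bound in the
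Wasserstein distance. The truncation level is then balanced against a count of
paths, which is obtained from Stirling's formula in several ranges. This
balance calls for moments of order greater than $12$.

In this paper we prove the theorem without these tools. If the test function is
bounded and Lipschitz, then a single weight, however large, moves its quenched
average by at most a constant times the probability that the path visits the
square of that weight. Revealing the weights one at a time therefore gives a
bounded martingale with small increments, and expanding its sixth power gives a
summable bound. The only limit theorem we use is Lyapunov's central limit
theorem. We first fix notation and state the results, and then describe what
we owe to earlier work.

\subsection{Paths and their energies}

We call the elements of $\mathbb{Z}_{\ge1}^2$ \emph{squares}, and write
$\square_{M,N}=\{1,\dots,M\}\times\{1,\dots,N\}$. An \emph{up-right path} is a
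sequence of squares whose steps are $(1,0)$ (horizontal) or $(0,1)$ (vertical).
We identify a path with the set of its squares. A path \emph{across}
$\square_{M,N}$ goes from $(1,1)$ to $(M,N)$, and so has $M+N-1$ squares.

The \emph{environment} is a family of independent real random variables $w_a$,
$a\in\mathbb{Z}_{\ge1}^2$, called \emph{weights}. They may have different
distributions. We assume that for some $p$ and some $K<\infty$,
\begin{equation}
	\label{eq:moments}
	\E_w w_a=0,\qquad \E_w w_a^2=1,\qquad \E_w|w_a|^p\le K
	\qquad\text{for all $a$}.
\end{equation}
The \emph{energy} of a path $\sigma$ is $\sum_{a\in\sigma}w_a$. The path will be
random and independent of the environment. We write $\Prob_w,\E_w$ for
probability and expectation over the environment, and
$\Prob_\sigma,\E_\sigma$ for those over the path.

\subsection{Quenched central limit theorems}

Fix $\xi>0$ and let $M=\lfloor\xi N\rfloor$. For $p>12$, the following is the
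main theorem of \cite{GMP}.

\begin{theorem}
	\label{thm:all}
	Assume \eqref{eq:moments} with $p>2$, and let $\sigma$ be a uniformly random
	up-right path across $\square_{M,N}$. Then for $\Prob_w$-almost every
	environment, under $\Prob_\sigma$,
	\begin{equation}
		\label{eq:clt}
		\frac{1}{\sqrt{M+N-1}}\sum_{a\in\sigma}w_a
		\xrightarrow{\ \mathcal{D}\ }\mathcal{N}(0,1),\qquad N\to\infty.
	\end{equation}
\end{theorem}

The argument also covers the two restricted families of paths treated in
\cite{GMP}, again with $p>2$ in place of $p>12$.

\begin{corollary}
	\label{cor:pinned}
	Fix $0<\xi_1<\dots<\xi_\ell<\xi$ and $0<\zeta_1<\dots<\zeta_\ell<1$.
	Theorem~\ref{thm:all} also holds when $\sigma$ is uniform among the paths
	across $\square_{M,N}$ that visit all the squares
	$(\lfloor\xi_sN\rfloor,\lfloor\zeta_sN\rfloor)$, $1\le s\le\ell$.
\end{corollary}

\begin{theorem}
	\label{thm:hole}
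	Let $M=N$ and $B=\lfloor\beta N\rfloor$, with $\beta\in(0,1)$ fixed.
	Theorem~\ref{thm:all} also holds when $\sigma$ is uniform among the paths
	across $\square_{N,N}$ that avoid the hole
	$\{(i,j)\colon \max(|i-N/2|,|j-N/2|)<B/2\}$.
\end{theorem}

Theorem~\ref{thm:all} and Corollary~\ref{cor:pinned} are proved in
Section~\ref{sub:all}, and Theorem~\ref{thm:hole} in Section~\ref{sub:hole}.

\begin{remark}
	The condition $p>2$ cannot be replaced by $p=2$ in general
	(Remark~\ref{rmk:sharp}). For identically distributed weights, however,
	$p=2$ is enough in all three results (Remark~\ref{rmk:iid}).
\end{remark}

\subsection{Relation to earlier work}

From \cite{GMP} we take the plan of treating the mean and the fluctuations of a
quenched average separately, the use of $\sum_a\Prob_\sigma(a\in\sigma)^2$ to
measure the fluctuations, and the slicing of the rectangle into antidiagonals.
No result of that paper is used. Grzybowski \cite{Grz} extended its method to
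certain dependent and heavy-tailed environments, and used bounded Lipschitz
test functions for environments with subgaussian or subexponential
concentration. Under \eqref{eq:moments} he obtains convergence in probability
for $p>8$, and almost sure convergence again for $p>12$. We know of no earlier
proof of \eqref{eq:clt} under a weaker moment assumption.

Passing from an averaged to a quenched limit theorem by way of martingale
differences is a familiar device for random walks in random environment; see
Bolthausen and Sznitman \cite{BS} and Berger and Zeitouni \cite{BZ}. Quenched
limit theorems for the related model of random walk in random scenery are
proved by other methods in \cite{GP}. Our Lemma~\ref{lem:sixth} is an instance
of the Burkholder--Rosenthal inequality \cite[Theorem~21.1]{Bur}. For the
sixth moment a direct proof takes a few lines, by the classical method of
expanding the power one increment at a time (compare \cite{DFJ}), and we
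include it. Viewing a uniform path as a conditioned random walk, as we do in
Lemma~\ref{lem:paths}, is also standard. The contribution here is to show that
these elementary ideas suffice, and that they give the sharp range of $p$.

In Section~\ref{sec:concentration} we reduce the quenched limit theorem to two
bounds on the probabilities $\Prob_\sigma(a\in\sigma)$. In
Section~\ref{sec:paths} we check these bounds. The letter $C$ denotes a
constant that may change from line to line.

\section{A sixth moment bound and quenched central limit theorems}
\label{sec:concentration}

The geometry of paths plays no role in this section. Let $\sigma$ be a random
subset of a finite set $\Sigma$ of squares, independent of the environment and
with exactly $m$ elements. Put
\begin{equation*}
	\pi_a:=\Prob_\sigma(a\in\sigma).
\end{equation*}

\subsection{The concentration lemma}

Let $f\colon\mathbb{R}\to\mathbb{R}$ satisfy
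\begin{equation}
	\label{eq:test}
	|f(x)-f(y)|\le\min(1,|x-y|)\qquad\text{for all $x,y$},
\end{equation}
and define
\begin{equation}
	\label{eq:F}
	F:=\E_\sigma f\biggl(\frac1{\sqrt m}\sum_{a\in\sigma}w_a\biggr),
	\qquad
	\tau_a:=\min\biggl(1,\frac{|w_a|}{\sqrt m}\biggr).
\end{equation}
Both are bounded functions of the environment.

\begin{lemma}
	\label{lem:sixth}
	There is an absolute constant $C$ such that
	\begin{equation*}
		\E_w(F-\E_wF)^6\le C(V^3+U),
		\qquad\text{where}\quad
		V:=\sum_{a}\pi_a^2\,\E_w\tau_a^2,\quad
		U:=\sum_{a}\pi_a^6\,\E_w\tau_a^6.
	\end{equation*}
\end{lemma}

\begin{proof}
	Label the squares of $\Sigma$ by $1,\dots,n$ in any order. Let $\E_a$ be
	conditional expectation given $w_1,\dots,w_a$, with $\E_0=\E_w$. Consider the
	martingale $X_a:=\E_aF-\E_wF$ and its increments $D_a:=X_a-X_{a-1}$. We have
	to bound $S:=\E_wX_n^6$.

	Let $F^a$ be $F$ with $w_a$ replaced by $0$. This replacement affects the sum
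	in \eqref{eq:F} only when $a\in\sigma$, so $|F-F^a|\le\pi_a\tau_a$ by
	\eqref{eq:test}. Since $F^a$ does not involve $w_a$, independence gives
	$\E_aF^a=\E_{a-1}F^a$. Hence
	\begin{equation*}
		|D_a|=\bigl|\E_a(F-F^a)-\E_{a-1}(F-F^a)\bigr|
		\le\pi_a(\tau_a+\E_w\tau_a).
	\end{equation*}
	As $\tau_a$ is independent of $w_1,\dots,w_{a-1}$, it follows that
	\begin{equation}
		\label{eq:increments}
		\E_{a-1}D_a^r\le 2^r\pi_a^r\,\E_w\tau_a^r,\qquad r=2,6.
	\end{equation}

	By the binomial theorem, $(x+d)^6\le x^6+6x^5d+C(x^4d^2+d^6)$ for all real
	$x,d$. Take $x=X_{a-1}$ and $d=D_a$, and average. The term $6x^5d$ has mean
	zero, so \eqref{eq:increments} gives
	\begin{equation*}
		\E_wX_a^6-\E_wX_{a-1}^6
		\le C\bigl(\pi_a^2\,\E_w\tau_a^2\cdot\E_wX_{a-1}^4
		+\pi_a^6\,\E_w\tau_a^6\bigr).
	\end{equation*}
	By Jensen's inequality, $\E_wX_{a-1}^4\le\E_wX_n^4\le S^{2/3}$. Summing over
	$a$, we get $S\le C(VS^{2/3}+U)$. One of the two terms on the right is at
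	least $S/2$, so $S\le(2CV)^3$ or $S\le2CU$.
\end{proof}

\subsection{From the lemma to a quenched limit}

Now let $\Sigma$, $m$ and the law of $\sigma$ depend on $N$.

\begin{theorem}
	\label{thm:general}
	Assume \eqref{eq:moments} with $p>2$. Suppose that $m\ge N$ and that, as
	$N\to\infty$,
	\begin{equation}
		\label{eq:spread}
		\sum_a\pi_a^2=O(\sqrt N),\qquad \sum_a\pi_a^6=O(1).
	\end{equation}
	Then for $\Prob_w$-almost every environment, the law of
	$m^{-1/2}\sum_{a\in\sigma}w_a$ under $\Prob_\sigma$ converges weakly to the
	standard Gaussian measure $\gamma$.
\end{theorem}

\begin{proof}
	Lowering $p$ and changing $K$ if necessary, we may assume $2<p\le6$. Fix $f$
	as in \eqref{eq:test}, and write $F_N$ for $F$. We have $\E_w\tau_a^2\le1/N$
	and $\E_w\tau_a^6\le\E_w\tau_a^p\le KN^{-p/2}$. So Lemma~\ref{lem:sixth} and
	\eqref{eq:spread} give
	\begin{equation*}
		\E_w(F_N-\E_wF_N)^6=O\bigl(N^{-3/2}+N^{-p/2}\bigr).
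	\end{equation*}
	This is summable in $N$. Thus $\sum_N(F_N-\E_wF_N)^6$ is almost surely
	finite, and $F_N-\E_wF_N\to0$ almost surely.

	Next, by Fubini's theorem,
	\begin{equation*}
		\biggl|\E_wF_N-\int f\,d\gamma\biggr|
		\le\max_{\sigma}\,
		\biggl|\E_wf\biggl(\frac1{\sqrt m}\sum_{a\in\sigma}w_a\biggr)
		-\int f\,d\gamma\biggr|.
	\end{equation*}
	For each $N$ choose a set $\sigma$ attaining the maximum. Its weights form
	the $N$th row of a triangular array of independent variables with mean $0$,
	variance $1$ and uniformly bounded absolute moments of order $p>2$. By
	Lyapunov's theorem \cite[Theorem~27.3]{Bil}, the normalized row sums of such
	an array converge in law to $\gamma$. So the maximum tends to $0$, and
	$F_N\to\int f\,d\gamma$ almost surely.

	Finally, for rational $s<t$ consider the continuous function that equals $1$
	on $(-\infty,s]$, equals $0$ on $[t,\infty)$, and is linear in between. Each
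	of these countably many functions is a multiple of one satisfying
	\eqref{eq:test}, so almost surely the convergence holds for all of them at
	once. Squeezing $\mathbf{1}_{(-\infty,x]}$ between such functions shows that
	the distribution functions converge at every $x$.
\end{proof}

The next two remarks are not needed for the proofs of the main results.

\begin{remark}
	\label{rmk:iid}
	If the weights are identically distributed, Theorem~\ref{thm:general} holds
	with $p=2$. Indeed, the ordinary central limit theorem replaces Lyapunov's,
	and the terms $U$ are still summable in $N$, because
	\begin{equation*}
		\sum_{N\ge1}\E_w\min\bigl(1,w_a^6/N^3\bigr)
		\le\E_w\int_0^\infty\min\bigl(1,w_a^6/s^3\bigr)\,ds
		=\tfrac32\,\E_ww_a^2<\infty.
	\end{equation*}
\end{remark}

\begin{remark}
	\label{rmk:sharp}
	In general Theorem~\ref{thm:all} fails for $p=2$. Let the weight at each
	endpoint $e_N=(\lfloor\xi N\rfloor,N)$ be $\pm\sqrt N$ with probability
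	$1/(2N)$ each and $0$ otherwise, and let all other weights be fair signs.
	Every path across $\square_{M,N}$ contains $e_N$. So the smallest median of
	the energy under $\Prob_\sigma$ is $w_{e_N}+Y_N$, where $Y_N$ depends only on
	the other weights in $\square_{M,N}$. The event $|w_{e_N}+Y_N|\ge\sqrt N$ is
	determined by rows $1,\dots,N$, and has conditional probability at least
	$1/(2N)$ given rows $1,\dots,N-1$. These bounds have infinite sum, so by
	L\'evy's conditional Borel--Cantelli lemma \cite[Theorem~12.15]{Wil} the
	event almost surely occurs infinitely often. But \eqref{eq:clt} would force
	the median to be $o(\sqrt N)$.
\end{remark}

\section{Path counting}
\label{sec:paths}

It remains to check \eqref{eq:spread} for our families of paths. Each of them
has $m=M+N-1\ge N$ once $M\ge1$.

\subsection{Unrestricted paths -- proofs of Theorem~\ref{thm:all} and
Corollary~\ref{cor:pinned}}
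\label{sub:all}

\begin{lemma}
	\label{lem:paths}
	Let $\sigma$ be uniform among the up-right paths that start at a given square
	and make $u$ horizontal and $v$ vertical steps. Put $T=u+v$, and suppose that
	$\min(u,v)\ge\delta T>0$. Then, with $C$ depending only on $\delta$,
	\begin{equation*}
		\sum_a\pi_a^2\le C\sqrt T,\qquad \sum_a\pi_a^6\le C.
	\end{equation*}
\end{lemma}

\begin{proof}
	Put $\theta=u/T$ and $b_k(x)=\binom kx\theta^x(1-\theta)^{k-x}$. The path is
	a walk with $T$ independent steps, each horizontal with probability $\theta$,
	conditioned to make $u$ horizontal steps. So if the square $a$ is reached in
	$k$ steps of which $x$ are horizontal, then
	\begin{equation}
		\label{eq:bridge}
		\pi_a=\frac{b_k(x)\,b_{T-k}(u-x)}{b_T(u)}.
	\end{equation}

	We use two standard bounds on binomial probabilities:
	\begin{equation}
		\label{eq:binomial}
		\max_xb_k(x)\le\frac{C}{\sqrt{k+1}},\qquad b_T(u)\ge\frac1{4\sqrt T}.
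	\end{equation}
	The first follows by Fourier inversion, since for $|t|\le\pi$ and some
	$c=c(\delta)>0$ we have
	$|1-\theta+\theta e^{\mathrm{i}t}|^2=1-2\theta(1-\theta)(1-\cos t)\le e^{-ct^2}$.
	For the second, Chebyshev's inequality shows that $b_T$ gives mass at least
	$3/4$ to the at most $3\sqrt T$ integers within $\sqrt T$ of $u$. The largest
	of these masses is $b_T(u)$, because $b_T(x)/b_T(x-1)=(T-x+1)u/(xv)$ is at
	least $1$ exactly when $x\le u$.

	Since $\max(k,T-k)\ge T/2$, \eqref{eq:bridge} and \eqref{eq:binomial} give
	\begin{equation*}
		\pi_a\le\frac{C}{\sqrt{1+\min(k,T-k)}}.
	\end{equation*}
	For each $k$, the $\pi_a$ of the squares reached in $k$ steps add up to $1$.
	Hence, for $r=2$ and $r=6$,
	\begin{equation*}
		\sum_a\pi_a^r\le C\sum_{k=0}^{T}(1+k)^{-(r-1)/2},
	\end{equation*}
	which is $O(\sqrt T)$ in the first case and $O(1)$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
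	Here $u=M-1$ and $v=N-1$, so $u/T\to\xi/(1+\xi)\in(0,1)$.
	Lemma~\ref{lem:paths} gives \eqref{eq:spread}, and Theorem~\ref{thm:general}
	applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pinned}]
	The prescribed squares cut $\sigma$ into $\ell+1$ uniform paths, each with $u$
	and $v$ of order $N$. Adding the bounds of Lemma~\ref{lem:paths} for these
	pieces gives \eqref{eq:spread}.
\end{proof}

\subsection{Paths avoiding a hole -- proof of Theorem~\ref{thm:hole}}
\label{sub:hole}

As in \cite{GMP}, we look at where the path crosses a central antidiagonal.
Put $A=\lfloor(N-B)/2\rfloor$, so that the hole is
$\{(i,j)\colon A<i,j<N-A\}$. Every path across $\square_{N,N}$ visits exactly
one square of the form $(y,N-y)$. By monotonicity, it avoids the hole if and
only if $z:=\min(y,N-y)\le A$. Thus, given $y$, the path $\sigma$ consists of
two unrestricted uniform paths joined at $(y,N-y)$.

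The number of paths through this square is $q_y=\binom{N-2}{y-1}\binom Ny$, and
$q_y=q_{N-y}$. Since $A/(N-A)\to(1-\beta)/(1+\beta)$, there is $\rho<1$ such
that for large $N$,
\begin{equation*}
	\frac{q_{y-1}}{q_y}=\frac{y-1}{N-y}\cdot\frac{y}{N-y+1}
	\le\Bigl(\frac{A}{N-A}\Bigr)^2\le\rho,\qquad 2\le y\le A.
\end{equation*}
Hence $\Prob_\sigma(z\le A/2)\le N\rho^{A/2}$, which is exponentially small in
$N$. By Jensen's inequality,
\begin{equation*}
	\sum_a\pi_a^r\le\E_\sigma\sum_a\Prob_\sigma(a\in\sigma\mid y)^r,
	\qquad r=2,6.
\end{equation*}
The inner sum is always at most $2N$, so the event $z\le A/2$ contributes
$o(1)$. When $z>A/2$ and $N$ is large, Lemma~\ref{lem:paths} applies to both
pieces of the path with $\delta=(1-\beta)/5$. The inner sum is then
$O(\sqrt N)$ for $r=2$ and $O(1)$ for $r=6$, uniformly in $y$. This proves
\eqref{eq:spread}, and Theorem~\ref{thm:hole} follows from
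Theorem~\ref{thm:general}. \qed

\begin{thebibliography}{GMP18}

\bibitem[BZ08]{BZ}
N.~Berger and O.~Zeitouni,
\emph{A quenched invariance principle for certain ballistic random walks in
i.i.d.\ environments},
In and Out of Equilibrium 2, Progr. Probab., vol.~60, Birkh\"auser, 2008,
pp.~137--160.

\bibitem[Bil95]{Bil}
P.~Billingsley,
\emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem[BS02]{BS}
E.~Bolthausen and A.-S.~Sznitman,
\emph{On the static and dynamic points of view for certain random walks in
random environment},
Methods Appl. Anal. \textbf{9} (2002), 345--375.

\bibitem[Bur73]{Bur}
D.~L.~Burkholder,
\emph{Distribution function inequalities for martingales},
Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem[DFJ68]{DFJ}
S.~W.~Dharmadhikari, V.~Fabian, and K.~Jogdeo,
\emph{Bounds on the moments of martingales},
Ann. Math. Statist. \textbf{39} (1968), 1719--1723.

\bibitem[GMP18]{GMP}
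H.~C.~Gromoll, M.~W.~Meckes, and L.~Petrov,
\emph{Quenched central limit theorem in a corner growth setting},
Electron. Commun. Probab. \textbf{23} (2018), no.~101, 1--12,
arXiv:1804.04222.

\bibitem[Grz20]{Grz}
D.~Grzybowski,
\emph{Limit theorems for random sums of random summands},
2020, arXiv:2010.00483.

\bibitem[GP13]{GP}
N.~Guillotin-Plantard and J.~Poisat,
\emph{Quenched central limit theorems for random walks in random scenery},
Stochastic Process. Appl. \textbf{123} (2013), 1348--1367, arXiv:1210.6135.

\bibitem[Wil91]{Wil}
D.~Williams,
\emph{Probability with Martingales}, Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
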